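\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lsq}{\mathcal{L}_{\rm sq}}
\newcommand{\Lce}{\mathcal{L}_{\rm ce}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Shallow Network Hardness for the Random Hierarchy Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study networks with one hidden layer on the Random Hierarchy Model. This is a random context-free grammar with $L$ levels, $v$ symbols, $m$ rules per symbol and branching factor $s$, used as a test case for the benefit of depth in learning.

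Cagnetta, Petrini, Tomasini, Favero and Wyart conjectured that deep networks learn the model from a number of samples polynomial in the input length $d=s^L$, while shallow networks suffer from the curse of dimensionality. Ren, Dandi, Krzakala and Lee proved the first half for non-degenerate grammars.

We prove the second half for the square loss and the cross-entropy, whenever $m\ge{\rm poly}(s,\log v)$. A shallow network of any width needs weights of norm $\exp(d^{\gamma})$, for some $\gamma>0$, to improve noticeably on a constant predictor. Training with weight decay therefore needs that many samples. For the square loss, $m=v^\alpha$ and large $v$, we find the limiting exponent $\gamma$. It equals $\log_s(1+\alpha)$ for integer $\alpha$, and it equals the conjectured value $1$ only for $\alpha=s-1$. In that case we show that, at fixed depth, the training set must contain all sentences up to a polylogarithmic factor.
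\end{abstract}

\maketitle

\section{Introduction}

The success of deep networks is often attributed to hierarchical structure in data. Classical depth separations \cite{ES16,Tel16} exhibit functions that only deep networks represent efficiently, but these functions are designed for the purpose. A second line of research, going back to \cite{Mos16,MS18}, looks for natural generative models on which deep learners succeed and shallow ones fail.

A standard model of this kind is the Random Hierarchy Model (RHM) of Cagnetta, Petrini, Tomasini, Favero and Wyart \cite{CPT24}. A label is expanded by random production rules into a sentence of $d=s^L$ tokens, and the task is to recover the label. In their experiments, deep networks learn from about $vm^L$ samples. In the maximal case $m=v^{s-1}$, two-layer networks learn only after seeing a constant fraction of all sentences. The resulting conjecture is stated in \cite{RDKL26} as follows: ``the sample complexity of an $L$-level model scales with $m^L$, while that of a shallow model scales with $m^{s^L}$''.

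Ren, Dandi, Krzakala and Lee \cite{RDKL26} proved what they call ``the positive part of this conjecture''. A deep convolutional network, trained layer by layer on the square loss, learns a non-degenerate RHM from $O(m^{(1+o(1))L})$ samples. To our knowledge the negative part has remained open.

The closest lower bounds concern polynomials. For broadcasting on trees with $N$ leaves, Koehler and Mossel \cite{KM22} proved an $N^{\Omega(1)}$ degree lower bound when the second eigenvalue is zero, and deduced a lower bound for Gaussian kernel regression. Huang and Mossel obtained degree $\Omega(\log N)$ \cite{HM24}, and then $N^{\Omega(1)}$ \cite{HM25}, everywhere below the Kesten--Stigum bound. Li and Mossel \cite{LM25} proved degree lower bounds for hierarchical functions of independent inputs. Lower bounds for networks are known for other hierarchical targets, with uniform Boolean inputs \cite{RWL26} or Gaussian inputs \cite{Bru26}.

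These results leave three obstacles. First, high degree does not make a function hard for shallow networks: parity needs only $O(d)$ neurons. Second, a single token of the RHM typically has inverse polynomial correlation with the label, which is the signal that the deep learner uses. So bounding the correlation of each neuron with the label cannot give a superpolynomial bound. Third, the tokens are dependent when $m<v^{s-1}$, and a network may take huge values on ungrammatical strings.

In this paper we overcome these obstacles and prove the negative part for the square loss and the cross-entropy. We also show that the rate $m^{s^L}$ has to be corrected outside the maximal case.

\subsection{Definitions and Main Result}

\begin{defi}[Random Hierarchy Model]
Let $s,v\ge2$, $L\ge1$ and $1\le m\le v^{s-1}$. A \emph{rule table} is a uniformly random injection $\mathsf r:[v]\times[m]\to[v]^s$. Its \emph{rules} are the $vm$ tuples $(a,\mathsf r(a,j))\in[v]^{s+1}$. A \emph{grammar} consists of independent tables $\mathsf r_1,\dots,\mathsf r_L$.

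Given the grammar, put a uniform symbol $Y\in[v]$ at the root of the $s$-ary tree of depth $L$. Each vertex at height $\ell\ge1$ with symbol $a$ chooses $j\in[m]$ uniformly and independently, and passes $\mathsf r_\ell(a,j)$ to its children. The leaves carry the \emph{sentence} $X\in[v]^d$, where $d=s^L$.
\end{defi}

Since the tables are injective, $X$ determines every symbol in the tree. In particular, a network with $L$ hidden layers and $O(dvm)$ neurons computes $Y$ exactly.

\begin{defi}[Shallow network]
Identify $x\in[v]^d$ with its one-hot encoding in $\{0,1\}^{dv}$. A \emph{shallow network} is a function $F:[v]^d\to\R^v$ of the form
\[
F(x)=\sum_j c_j\,\sigma(w_j\cdot x+b_j),\qquad\text{with norm}\qquad \|\theta\|^2:=\sum_j\big(|c_j|^2+|w_j|^2+b_j^2\big).
\]
Here $c_j\in\R^v$, the width is arbitrary, and $\sigma:\R\to\R$ is any $1$-Lipschitz function. With $e_a$ the standard basis of $\R^v$, its square loss and cross-entropy for a given grammar are
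\[
\Lsq(F)=\E|F(X)-e_Y|^2,\qquad \Lce(F)=\E\Big[\log\sum_a e^{F_a(X)}-F_Y(X)\Big].
\]
\end{defi}

A constant predictor attains $\Lsq=1-1/v$ and $\Lce=\log v$. We say that a property of the grammar holds \emph{with high probability} if it fails with probability at most $(mv)^{-\lceil L/(mv)\rceil}$. This tends to $0$ if either $L$ or $v$ tends to infinity.

\begin{theorem}\label{thm:main}
There are absolute constants $C_0,c>0$ with the following property. Suppose that
\begin{equation}\label{eq:range}
(C_0s\log v)^{C_0}\le m\le v^{s-1}.
\end{equation}
Put $\bar\alpha=\min\{1,\log m/\log v\}$ and $\gamma=c\bar\alpha/\log_2s$, and let $L\ge C_0/\bar\alpha$. With high probability, every shallow network with $\|\theta\|^2\le(vd)^{d^{\gamma}}$ satisfies
\begin{equation}\label{eq:chance}
\Lsq(F)\ge1-\frac1v-d^{-c}\qquad\text{and}\qquad\Lce(F)\ge(1-d^{-c})\log v .
\end{equation}
\end{theorem}

The theorem applies to the output of any training algorithm. To turn it into a bound on the number of samples, we compare with an interpolating network, as in \cite{POWSS24}. Given $P$ labelled sentences and $0<\tau\le1$, a \emph{weight decay solution} is a ReLU network that minimizes the average training loss plus $\tau\|\theta\|^2$ among networks of its width.

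\begin{cor}\label{cor:samples}
A weight decay solution of width at least $P$ has $\|\theta\|^2\le2dP$ for the square loss, and $\|\theta\|^2\le1+2dP\log(v/\tau)$ for the cross-entropy. In the setting of Theorem~\ref{thm:main}, it therefore satisfies \eqref{eq:chance} unless this quantity exceeds $(vd)^{d^\gamma}$.
\end{cor}

\begin{proof}
A ReLU neuron can be rescaled so that it contributes $2|c_j|\,|(w_j,b_j)|$ to $\|\theta\|^2$. The neuron $(x'\cdot x-d+1)_+$ is the indicator of $x=x'$ and has $|(w,b)|\le d$. One such neuron per training sentence gives zero square loss with $\|\theta\|^2\le2dP$. Multiplying the outputs by $\log(v/\tau)$ gives cross-entropy at most $\tau$. Now compare the objective with its value at these networks.
\end{proof}

We also obtain a statement about classification accuracy.

\begin{cor}\label{cor:margin}
Fix $s,v,m$ satisfying \eqref{eq:range} and let $L\to\infty$. With high probability, every shallow network with $\|\theta\|^2\le\exp(d^{\gamma/4})$ whose outputs on sentences lie in $[-1,1]^v$ satisfies
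\[
\Prob\Big\{F_Y(X)\ge\max_{a\ne Y}F_a(X)+d^{-\gamma/4}\Big\}\le\frac1v+o(1).
\]
\end{cor}

\begin{rem}
We do not bound the zero-one error without a margin, and we do not treat $m$ below the range \eqref{eq:range}. The sample bounds concern minimizers of the regularized objective, not the trajectory of gradient descent.
\end{rem}

\subsection{The Growth Rate and Proof Overview}

For large vocabularies the exponent $\gamma$ can be identified. Let $m\approx v^\alpha$ with $0<\alpha\le s-1$, and measure information in units of $\log v$. A symbol carries one unit, and the choice of a rule carries $\alpha$ units. This suggests the following count of what a set of tokens reveals.

\begin{defi}[Growth rate]\label{def:Lambda}
For a set $S$ of leaves of the $s$-ary tree of depth $k$, let $y_S=\mathbf 1_S$ on the leaves, and for every other vertex $u$ let
\[
y_S(u)=\min\Big\{1,\ \Big(\sum_{w\text{ child of }u}y_S(w)-\alpha\Big)_+\Big\}.
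\]
Let $N_k$ be the least size of a set $S$ with $y_S({\rm root})=1$. Substituting one such set into another gives $N_{k+j}\le N_kN_j$. Hence we may define
\[
\Lambda=\Lambda(s,\alpha):=\lim_kN_k^{1/k}=\inf_kN_k^{1/k}.
\]
\end{defi}

Lemma~\ref{lem:growth} shows that $1+\alpha\le\Lambda\le1+\lceil\alpha\rceil$, so $\Lambda=1+\alpha$ for integer $\alpha$. It also shows that $\Lambda<s$ whenever $\alpha<s-1$.

\begin{theorem}\label{thm:rate}
Fix $s\ge2$ and $0<\alpha\le s-1$.
\begin{enumerate}
\item For every $\beta\in(0,1)$ there is $C$ such that, if $v,L\ge C$ and $v^\alpha\le m\le v^{s-1}$, then with high probability every shallow network satisfies
\begin{align*}
\|\theta\|^2\le(vd)^{(\Lambda-\beta)^L}&\ \Longrightarrow\ \Lsq(F)\ge1-1/v-d^{-1/C},\\
\|\theta\|^2\le(vd)^{(\lceil\alpha\rceil-\beta)^L}&\ \Longrightarrow\ \Lce(F)\ge(1-d^{-1/C})\log v.
\end{align*}
\item Fix $L$, put $q=sN_{L-1}$ and $m=\lceil v^\alpha\rceil$, and let $v\to\infty$. With probability $1-o(1)$, some shallow ReLU network with $\|\theta\|^2\le2qv^q$ has $\Lsq=o(1)$. Moreover, for a suitable $\tau$ and $P=v^{10q}$ independent samples, with probability $1-o(1)$ every weight decay solution of width at least $P$ for the square loss has $\Lsq=o(1)$.
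\end{enumerate}
\end{theorem}

Thus, as $v\to\infty$ and then $L\to\infty$, the shallow sample complexity for the square loss is
\[
v^{(\Lambda+o(1))^L}.
\]
The conjectured base $s$ is correct exactly when $\alpha=s-1$. In that case there are $v^d$ sentences, and we recover the law observed in \cite{CPT24}, for the square loss and up to logarithms.

\begin{theorem}\label{thm:max}
Fix $s$ and $L$, let $m=v^{s-1}$ and let $v\to\infty$. There is $C=C(s,L)$ such that the following holds with probability $1-o(1)$. For every training set of size $P\le v^d/(\log v)^C$ and every $\tau$, every weight decay solution of width greater than $vP$ for the square loss has $\Lsq\ge1-o(1)$.
\end{theorem}

\medskip
\noindent{\bf Sketch of the proof.} Let $\mu_a$ be the law of $X$ given $Y=a$. A neuron is a combination of product functions $\prod_i\chi_i(x_i)$. We perturb each $\mu_a$ slightly, within its support, so that every product function has almost the same mean under all the perturbed laws. We track two numbers: the size $\eps$ of the perturbation, and the largest remaining difference $\delta$ between means.

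{\bf I. Balancing.} A block of a few levels can be reweighted slightly so that any $t$ of its leaves are exactly independent of its root.

{\bf II. Amplification.} Putting a balanced block on top of the tree replaces $\delta$ by about $\delta^{t+1}$. This is a form of dual block composition (see \cite{BT22}). However, it multiplies $\eps$ by the number of leaves of the block, so it cannot be repeated for long.

{\bf III. Repair.} We can instead use the block to undo the perturbations of its subtrees to first order. This shrinks $\eps$ and costs only a constant factor in $\delta$.

Paying a bounded number of levels for each round of branching is the induction technique of Huang and Mossel \cite{HM24,HM25} for polynomials. Here the induction acts on signed measures, which lets it handle functions of full degree and dependent siblings. The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:tools} collects notation and basic tools.
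\item Section~\ref{sec:overall} states the induction and deduces Theorem~\ref{thm:main}, Theorem~\ref{thm:rate}(1) and Corollary~\ref{cor:margin}.
\item Sections~\ref{sec:base} and~\ref{sec:step} prove the base case and the inductive step.
\item Sections~\ref{sec:single} and~\ref{sec:many} show that random blocks are balanced.
\item Sections~\ref{sec:upper} and~\ref{sec:max} prove Theorem~\ref{thm:rate}(2) and Theorem~\ref{thm:max}.
\item Appendix~\ref{sec:app} contains the estimates for a single rule table.
\end{itemize}

\section{Additional Notation and Tools}\label{sec:tools}

For $f:[v]\to\mathbb C$, let $\av f$ and $\|f\|$ be its mean and $L^2$ norm under the uniform measure. Thus $\max|f|\le\sqrt v\|f\|$. Let $\mu_a^\ell$ be the law of the $s^\ell$ tokens below a vertex at height $\ell$ with symbol $a$. For fixed $\ell$, these laws have disjoint supports.

A \emph{product function} is $\chi(x)=\prod_i\chi_i(x_i)$, with $\chi_i:[v]\to\mathbb C$ and $|\chi_i|\le1$. For a signed measure $\rho$ on strings, put
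\[
\|\rho\|_*=\sup_\chi\Big|\int\chi\,d\rho\Big|.
\]
This norm is at most the total variation norm $\sum_x|\rho(x)|$, and $\|\rho\otimes\rho'\|_*=\|\rho\|_*\|\rho'\|_*$. Let $\|G\|_A$ be the infimum of $\sum_n|a_n|$ over expansions $G=\sum_na_n\chi^{(n)}$ into product functions. Then
\[
\max|G|\le\|G\|_A,\qquad\|GG'\|_A\le\|G\|_A\|G'\|_A,\qquad\Big|\int G\,d\rho\Big|\le\|G\|_A\|\rho\|_*.
\]

\begin{lemma}\label{lem:net}
Each output $F_a$ of a shallow network is a constant plus a function $G$ with $\|G\|_A\le\sqrt{d+1}\,\|\theta\|^2$.
\end{lemma}

\begin{proof}
The input of a neuron lies in $[-R,R]$, where $R=\sqrt{d+1}\,|(w,b)|$. Extend $\sigma$ from this interval by reflection to a $1$-Lipschitz function of period $4R$. By Parseval, its Fourier coefficients satisfy $\sum_n(\pi n/2R)^2|\hat\sigma_n|^2\le1$. By Cauchy--Schwarz, $\sum_{n\ne0}|\hat\sigma_n|\le2R$. Each $e^{i\xi(w\cdot x+b)}$ is a product function. Sum over the neurons, using $2|c_j||(w_j,b_j)|\le|c_j|^2+|w_j|^2+b_j^2$.
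\end{proof}

\begin{defi}[Regular table]\label{def:reg}
Put $\lambda=m^{-1/3}/s$. Given a table, let $(Z_0,\dots,Z_s)$ be one of its rules chosen uniformly. The table is \emph{regular} if the following hold.
\begin{enumerate}
\item[(a)] $\frac1{2v}\le\Prob\{Z_i=a\}\le\frac2v$ for all $i$ and $a$.
\item[(b)] Let $0\le i<j\le s$. Suppose that $|f_l|\le1$ for $l\notin\{i,j\}$, and that $f_0\equiv1$ if $i>0$. Then
\[
\Big|\E\prod_{l=0}^sf_l(Z_l)-\prod_{l=0}^s\av{f_l}\Big|\le\lambda\|f_i\|\|f_j\|.
\]
\end{enumerate}
\end{defi}

\begin{lemma}\label{lem:reg}
Under \eqref{eq:range}, a table is regular with probability at least $1-(mv)^{-10}$. If moreover $m=v^{s-1}$, then with probability at least $1-(mv)^{-10}$ all $f_0,\dots,f_s:[v]\to\mathbb C$ satisfy
\begin{equation}\label{eq:tensor}
\Big|\E\prod_{l=0}^sf_l(Z_l)-\prod_{l=0}^s\av{f_l}\Big|\le\frac{C_s(\log v)^{s+2}}{\sqrt m}\prod_{l=0}^s\|f_l\|.
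\end{equation}
\end{lemma}

The proof is in Appendix~\ref{sec:app}. When $v$ is fixed and $L\to\infty$ we must allow for irregular tables, and we count them as follows.

\begin{lemma}\label{lem:few}
Consider at most $L$ independent events, each of probability at most $(mv)^{-10}$, and let $j=\lceil L/(mv)\rceil$. The probability that $j$ or more of them occur is at most $\frac12(mv)^{-j}$.
\end{lemma}

\begin{proof}
It is at most $\binom Lj(mv)^{-10j}\le(emv)^j(mv)^{-10j}$.
\end{proof}

\section{The overall inductive argument}\label{sec:overall}

Throughout, $p\in\{2,\infty\}$. The induction builds the following object.

\begin{defi}[Surrogate]
An \emph{$(\eps,\delta)$-surrogate in $L^p$ at height $\ell$} is a family of signed measures $\nu_a=(1+h_a)\mu_a^\ell$, $a\in[v]$, such that for all $a,b$,
\[
\int h_a\,d\mu_a^\ell=0,\qquad\|h_a\|_{L^p(\mu_a^\ell)}\le\eps,\qquad\|\nu_a-\nu_b\|_*\le\delta .
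\]
\end{defi}

\begin{lemma}\label{lem:loss}
Suppose that there is an $(\eps,\delta)$-surrogate in $L^p$ at height $L$, with $\eps\le1$. Let $F$ be a shallow network and $B=\sqrt{d+1}\,\|\theta\|^2$. Then $\Lsq(F)\ge1-1/v-\eps^2-2B\delta$. If $p=\infty$, then also $\Lce(F)\ge(\log v-B\delta)/(1+\eps)$.
\end{lemma}

\begin{proof}
Let $\bar\nu$ and $\bar F$ be the averages of $\nu_a$ and $F_a$ over $a$. Each $\nu_a-\bar\nu$ has total mass zero, so Lemma~\ref{lem:net} gives
\begin{equation}\label{eq:gap}
\E\big[(1+h_Y(X))(F_Y(X)-\bar F(X))\big]=\frac1v\sum_a\int F_a\,d(\nu_a-\bar\nu)\le B\delta .
\end{equation}
Put $G=F-\frac1v\mathbf 1$ and $g=(\E|G(X)|^2)^{1/2}$. We have $F_Y-\bar F=G\cdot(e_Y-\frac1v\mathbf 1)$, which is at most $|G|$ in absolute value. Hence $\E[F_Y-\bar F]\le B\delta+\eps g$, and
\[
\Lsq(F)=1-\tfrac1v-2\E[F_Y-\bar F]+g^2\ge1-\tfrac1v-2B\delta-\eps^2 .
\]
Now let $p=\infty$. Then $\bar\nu$ is a probability measure and $\nu_a\le(1+\eps)\mu_a^L$. The cross-entropy is pointwise nonnegative, so \eqref{eq:gap} gives
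\[
(1+\eps)\Lce(F)\ge\int\Big(\log\sum_ae^{F_a}-\bar F\Big)d\bar\nu-B\delta\ge\log v-B\delta ,
\]
where the last step is Jensen's inequality.
\end{proof}

A \emph{block} is a sequence of $k$ consecutive tables. We write $D=s^k$, and $K_a$ for the law on $[v]^D$ that the block generates from the symbol $a$. If the block lies directly above height $\ell$, then
\[
\mu_a^{\ell+k}=\sum_{z\in[v]^D}K_a(z)\bigotimes_{w=1}^D\mu_{z_w}^\ell .
\]

\begin{defi}[Balanced block]
A block is \emph{$(t,\eta)$-balanced in $L^p$} if there are functions $\varphi_a$ with $\int\varphi_a\,dK_a=0$ and $\|\varphi_a\|_{L^p(K_a)}\le\eta$, such that the marginal of $K_a':=(1+\varphi_a)K_a$ on each set of at most $t$ coordinates does not depend on $a$.
\end{defi}

Every block is $(0,0)$-balanced. The next two statements are the base case and the induction.

\begin{prop}\label{prop:base}
Assume \eqref{eq:range}, and suppose that fewer than $L/(mv)$ tables are irregular. Then for all $\ell\le L$ and all $a,b$,
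\[
\|\mu_a^\ell-\mu_b^\ell\|_*\le2\sqrt v\,e^Lm^{-\ell/3}.
\]
\end{prop}

\begin{theorem}\label{thm:ind}
Let $k,t,n,T\ge1$ and $r\ge0$ be integers. Put $J=(n+1)T$, and suppose that $L_0:=L-Jk\ge0$. Divide the top $Jk$ tables into $J$ blocks. Suppose that all but at most $n_{\rm bad}$ of them are $(t,(4D)^{-2n-2})$-balanced in $L^p$, that $T':=T-2n_{\rm bad}-r\ge0$, and that
\begin{equation}\label{eq:start}
(5D)^J\max_{a,b}\|\mu_a^{L_0}-\mu_b^{L_0}\|_*\le\frac1{vd}.
\end{equation}
Then there is a surrogate in $L^p$ at height $L$ with
\[
\eps=D^{-(n+1)r},\qquad\delta=(vd)^{-(t+1)^{nT'}}.
\]
\end{theorem}

Since $(5D)^J\le(5s)^L$, Proposition~\ref{prop:base} gives \eqref{eq:start} as soon as
\begin{equation}\label{eq:start2}
2v^{3/2}(5es^2)^L\le m^{L_0/3}.
\end{equation}
Balanced blocks are supplied by the following propositions.

\begin{prop}\label{prop:single}
Assume \eqref{eq:range} and let $k=1+\lceil6/\bar\alpha\rceil$. Every block of $k$ regular tables is $(1,(4D)^{-4})$-balanced in $L^\infty$.
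\end{prop}

\begin{prop}\label{prop:many}
Fix $s$ and $\alpha$, and let $v^\alpha\le m\le v^{s-1}$. Each of the following holds with probability at least $1-(mv)^{-10}$, for any fixed $\eta>0$ and all sufficiently large $v$.
\begin{enumerate}
\item Given $1<\Lambda'<\Lambda$, a block of $k$ tables is $(t,\eta)$-balanced in $L^2$. Here $k,t\ge1$ depend only on $s,\alpha,\Lambda'$, and $t+1\ge(\Lambda')^k$.
\item A single table is $(\lceil\alpha\rceil-1,\eta)$-balanced in $L^\infty$.
\end{enumerate}
\end{prop}

We now derive the lower bounds from these statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:reg} and~\ref{lem:few}, with high probability fewer than $L/(mv)$ tables are irregular. Apply Theorem~\ref{thm:ind} with $p=\infty$, $t=n=1$, $k=1+\lceil6/\bar\alpha\rceil\le8/\bar\alpha$, $T=\lfloor L/(4k)\rfloor$ and $r=\lceil T/4\rceil$.

For large $C_0$ we have $T\ge\bar\alpha L/40\ge4$, $kT\ge L/8$ and $L_0\ge L/2$. Condition \eqref{eq:start2} holds because $m^{1/12}\ge5es^2$ and $m^{L/12}\ge v^3$. By Proposition~\ref{prop:single} and the bound $\bar\alpha\ge1/v$, we may take $n_{\rm bad}\le L/(mv)\le T/8$. So $T'\ge T/4$, and we obtain a surrogate with
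\begin{equation}\label{eq:final}
\eps\le d^{-1/16},\qquad\delta\le(vd)^{-2^{\bar\alpha L/160}}.
\end{equation}
Take $c=1/200$, so that $d^\gamma=2^{\bar\alpha L/200}$. In Lemma~\ref{lem:loss} we then have $B\delta\le1/(vd)$, and \eqref{eq:chance} follows because $d\ge2^{C_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(1)]
Decreasing $\beta$, we may assume that $\Lambda-\beta>1$. Let $\Lambda'=\Lambda-\beta/2$, and take $k,t$ from Proposition~\ref{prop:many}(1). Choose $\xi>0$ with $(\Lambda')^{1-6\xi}>\Lambda-\beta$, and put
\[
n=\lceil1/\xi\rceil,\qquad T=\Big\lfloor\frac{(1-\xi)L}{(n+1)k}\Big\rfloor,\qquad r=\lceil\xi T\rceil .
\]
Let $v$ and $L$ be large. By Lemma~\ref{lem:few}, with high probability there are fewer than $L/(mv)$ irregular tables and fewer than $L/(mv)\le\xi T$ unbalanced blocks. Since $L_0\ge\xi L$, condition \eqref{eq:start2} holds. Also $nT'\ge(1-6\xi)L/k$. Theorem~\ref{thm:ind} gives a surrogate in $L^2$ with
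\[
\eps\le d^{-\xi/2},\qquad\delta\le(vd)^{-(\Lambda')^{(1-6\xi)L}},
\]
and Lemma~\ref{lem:loss} proves the first implication.

For $\alpha>1$, the second implication follows in the same way from Proposition~\ref{prop:many}(2), with $p=\infty$, $k=1$ and $\lceil\alpha\rceil$ in place of $\Lambda$. For $\alpha\le1$ it is contained in Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:margin}]
Use the surrogate \eqref{eq:final}. It consists of probability measures on sentences and has $\delta\le\exp(-d^\gamma)$. Let $B$ be as in Lemma~\ref{lem:loss} and $u_a=(1+F_a)/2$. Since $|F_a|\le1$ on sentences, the constant in Lemma~\ref{lem:net} is at most $B+1$ in absolute value. So $\|u_a\|_A$ and $\|1-u_a\|_A$ are at most $B+1$.

Let $n=\lceil d^{2\gamma/3}\rceil$. Given a sentence $x$, assign to each label $a$ an independent ${\rm Binomial}(n,u_a(x))$ score. Let $p_a(x)$ be the probability that $a$ has the strictly largest score. This is a sum of at most $2^{nv}$ products, each with $nv$ factors of the form $u_b$ or $1-u_b$. Hence $\|p_a\|_A\le(2B+2)^{nv}=\exp(o(d^\gamma))$. On sentences, $p_a\ge0$ and $\sum_ap_a\le1$. Therefore
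\[
\E p_Y(X)\le\frac1v\sum_a\int p_a\,d\nu_a+\eps\le\frac1v\int\sum_ap_a\,d\nu_1+o(1)\le\frac1v+o(1).
\]
On the event in the corollary, Chebyshev's inequality gives $p_Y(X)=1-o(1)$.
\end{proof}

\begin{rem}
Local preprocessing does not remove the lower bound. Cut the sentence into the $s^{L-\ell}$ segments below height $\ell$, and encode each by an arbitrary function with values in a Euclidean unit ball. A product function of the segments integrates to a product function of the symbols at height $\ell$. So a surrogate for the top $L-\ell$ tables, extended by the true laws $\mu^\ell_a$, can be used in Lemma~\ref{lem:loss}. Theorem~\ref{thm:main} thus holds for shallow networks on such features, with $L-\ell$ and $s^{L-\ell}$ in place of $L$ and $d$.
\end{rem}

\section{Base Case: Decay for Product Functions}\label{sec:base}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
Let $\omega_\ell$ be the supremum of $\|f-\av f\|$ over functions $f(a)=\int\chi\,d\mu_a^\ell$, where $\chi$ is a product function. Then $\omega_0\le1$ and $\|\mu_a^\ell-\mu_b^\ell\|_*\le2\sqrt v\,\omega_\ell$.

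For $\ell\ge1$ we have $f(a)=\E[\prod_{i=1}^sf_i(Z_i)\mid Z_0=a]$. Here the $f_i$ are functions of the same type at height $\ell-1$, so $|f_i|\le1$. Telescoping gives
\[
\prod_if_i(Z_i)-\prod_i\av{f_i}=\sum_{i=1}^s\Big(\prod_{l<i}\av{f_l}\Big)\big(f_i(Z_i)-\av{f_i}\big)\prod_{l>i}f_l(Z_l).
\]
If the table is regular, apply Definition~\ref{def:reg}(b) to the $i$th term, with the pair $(0,i)$ and an arbitrary test function $f_0$. This gives
\[
\omega_\ell\le s\lambda\,\omega_{\ell-1}=m^{-1/3}\omega_{\ell-1}.
\]
For any table, bounding each term pointwise gives $\omega_\ell\le s\sqrt v\,\omega_{\ell-1}\le mv\cdot m^{-1/3}\omega_{\ell-1}$. The irregular tables therefore cost a total factor of at most $(mv)^{L/(mv)}\le e^L$.
\end{proof}

\section{Induction Step: Amplification and Repair}\label{sec:step}

In the next two lemmas, $(\nu_a)$ is an $(\eps,\delta)$-surrogate in $L^p$ at height $\ell$, and the block directly above is $(t,\eta)$-balanced in $L^p$. We assume that
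\begin{equation}\label{eq:small}
D\eps\le1/10,\qquad\eta\le1/10,\qquad D\delta\le1 .
\end{equation}

We use two expansions. First, a string $x=(x^1,\dots,x^D)$ in the support of $\mu_a^{\ell+k}$ determines the symbols $z\in[v]^D$ at height $\ell$. For $A\subseteq[D]$, put $h^A(x)=\prod_{w\in A}h_{z_w}(x^w)$. The strings $x^w$ are independent given $z$. So for $A\ne\emptyset$, under $\mu_a^{\ell+k}$,
\begin{equation}\label{eq:hA}
\E[h^A\mid z]=0,\qquad\|h^A\|_p\le\eps^{|A|},\qquad\|\varphi_a(z)h^A\|_p\le\eta\,\eps^{|A|}.
\end{equation}
Second, we write $\nu_b=\nu_1+\rho_b$. Then $\|\rho_b\|_*\le\delta$ and $\|\nu_1\|_*\le1+\eps$.

\subsection{Amplification}

\begin{lemma}\label{lem:amp}
For $t\ge0$, there is a surrogate in $L^p$ at height $\ell+k$ with
\[
\eps'=\eta+2D\eps,\qquad\delta'=5(D\delta)^{t+1}.
\]
\end{lemma}

\begin{proof}
Let $\nu_a'=\sum_zK_a'(z)\bigotimes_w\nu_{z_w}$. It has total mass $1$, and its density with respect to $\mu_a^{\ell+k}$ is $(1+\varphi_a(z))\sum_Ah^A$. By \eqref{eq:hA}, this density differs from $1$ in $L^p$ by at most $(1+\eta)(1+\eps)^D-1\le\eta+2D\eps$.

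Next,
\[
\nu_a'-\nu_b'=\sum_{A\subseteq[D]}\sum_z\big(K_a'(z)-K_b'(z)\big)\bigotimes_{w\in A}\rho_{z_w}\otimes\bigotimes_{w\notin A}\nu_1 .
\]
The tensor product depends only on $z_A$, so all terms with $|A|\le t$ vanish. Since $\sum_z|K_a'(z)|\le1+\eta$, we get
\begin{equation}\label{eq:ampbound}
\|\nu_a'-\nu_b'\|_*\le2(1+\eta)e^{D\eps}\sum_{j>t}\frac{(D\delta)^j}{j!}\le4.2\,(D\delta)^{t+1}.
\end{equation}
This proves the lemma.
\end{proof}

\subsection{Repair}

\begin{lemma}\label{lem:rep}
For $t\ge1$, there is a surrogate in $L^p$ at height $\ell+k$ with
\[
\eps'=D\eps(D\eps+2\eta),\qquad\delta'=5D\delta .
\]
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{eq:repair}
\nu_a'=\sum_zK_a(z)\bigotimes_w\nu_{z_w}+\sum_{w=1}^D\sum_zK_a'(z)\,(\mu_{z_w}^\ell-\nu_{z_w})\otimes\bigotimes_{w'\ne w}\nu_{z_{w'}},
\end{equation}
where each factor is placed in its own position. The first sum uses the true kernel, and only the correction uses the balanced kernel. The density of $\nu_a'$ with respect to $\mu_a^{\ell+k}$ is
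\[
\sum_Ah^A-(1+\varphi_a)\sum_A|A|h^A=1-\sum_{|A|\ge2}(|A|-1)h^A-\varphi_a\sum_{A\ne\emptyset}|A|h^A .
\]
By \eqref{eq:hA} it has mean $1$, and its distance from $1$ in $L^p$ is at most
\[
\sum_{j\ge2}(j-1)\frac{(D\eps)^j}{j!}+\eta\sum_{j\ge1}j\frac{(D\eps)^j}{j!}\le(D\eps)^2+2\eta D\eps .
\]

The first sum in \eqref{eq:repair} contributes at most $4.2D\delta$ to $\|\nu_a'-\nu_b'\|_*$, by \eqref{eq:ampbound} with $t=0$. In the $w$th correction, substitute $\nu_{z_{w'}}=\nu_1+\rho_{z_{w'}}$ for all $w'\ne w$. The tensor product with no factor $\rho$ depends only on $z_w$. It cancels in $\nu_a'-\nu_b'$, because $K_a'$ and $K_b'$ have the same marginal at $w$. The other terms are bounded as in \eqref{eq:ampbound}, with the extra factor $\|\mu_{z_w}^\ell-\nu_{z_w}\|_*\le\eps$. The total is at most $4.2D\delta(1+D\eps)\le5D\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ind}}

Put $H=4D$ and $\eta=H^{-2n-2}$. Group the blocks into $T$ \emph{epochs} of $n+1$ blocks each, numbered from the bottom. An epoch is \emph{good} if all its blocks are $(t,\eta)$-balanced, and \emph{bad} otherwise.

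Bad epochs increase $\eps$, so we build up a reserve before reaching them. Set $r_T=r$, and going downwards set
\[
r_{i-1}=\begin{cases}r_i+1&\text{if epoch $i$ is bad,}\\ \max\{r_i-1,0\}&\text{if epoch $i$ is good.}\end{cases}
\]
We start with $\nu_a=\mu_a^{L_0}$, for which $\eps=0$. We maintain the bound $\eps\le H^{-(n+2)-(n+1)r_i}$ after epoch $i$.

If $\eps\le H^{-n-2}$, a repair step multiplies $\eps$ by at most $D(D+2)H^{-n-2}\le H^{-n}$. There are three cases.
\begin{itemize}
\item Epoch $i$ is bad. Apply Lemma~\ref{lem:amp} to each of its blocks, regarded as $(0,0)$-balanced. This multiplies $\eps$ by at most $H^{n+1}$.
\item Epoch $i$ is good and $r_i\ge1$. Apply Lemma~\ref{lem:rep} to each of its blocks. This multiplies $\eps$ by at most $H^{-(n+1)}$.
\item Epoch $i$ is good and $r_i=0$. Apply Lemma~\ref{lem:rep} once, which gives $\eps\le\eta$. Then apply Lemma~\ref{lem:amp} $n$ times. Each application multiplies the bound on $\eps$ by at most $1+2D\le H$, so we end with $\eps\le H^{-n-2}$.
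\end{itemize}
The bound is preserved in each case, and $\eps\le H^{-3}$ at every step. So the first two conditions in \eqref{eq:small} always hold. Since $r_0\ge0$, the second case occurs at most $r+n_{\rm bad}$ times. Hence the third case occurs at least $T'$ times.

To track $\delta$, put $\Delta=(5D)^{J'}\delta$, where $J'$ is the number of blocks not yet used. By \eqref{eq:start}, initially $\Delta\le1/(vd)$. While $\Delta\le1$ and $J'\ge1$, the last condition in \eqref{eq:small} holds. Every step then has $\delta'\le5D\delta$, so $\Delta$ does not increase. Each of the amplification steps in the third case gives
\[
\Delta'\le(5D)^{J'-1}(5D\delta)^{t+1}\le\Delta^{t+1}.
\]
There are at least $nT'$ such steps, which proves the theorem. \qed

\section{Balancing Single Tokens}\label{sec:single}

Here we correct nearly equal marginals to exactly equal ones, in the spirit of \cite{AGM03}. The correction has to stay inside the support of $K_a$. By duality, this requires a lower bound on the conditional variance of additive functions.

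\begin{proof}[Proof of Proposition~\ref{prop:single}]
By \eqref{eq:range}, $\lambda\le m^{-1/6}/(4096s^6)$. By the choice of $k$, $m^{-(k-1)/6}\le1/v$. Hence
\begin{equation}\label{eq:k}
\lambda^{k-1}\le\frac{2^{-k}}v,\qquad\lambda^k\le\frac1{4096D^6v}.
\end{equation}
For a regular table, let $M_if(a)=\E[f(Z_i)\mid Z_0=a]$. Property (b) gives
\[
\|M_if-\av{M_if}\|\le\|M_if-\av f\|\le\lambda\|f-\av f\|.
\]
Write $\E_a$ for expectation in the block with root symbol $a$, and $\bar\E=\frac1v\sum_a\E_a$. Iterating, the symbol $z_u$ at a vertex $u$ of depth $j$ in the block satisfies
\begin{equation}\label{eq:mix}
|\E_af(z_u)-\bar\E f(z_u)|\le\sqrt v\,\lambda^j\|f\|.
\end{equation}
By property (a), each value of $z_u$ has probability at least $2^{-j}/v$ when the root is uniform. Apply \eqref{eq:mix} to an indicator and use \eqref{eq:k}. At depth $k-1$, each value then has probability at least $2^{-k}/v\ge1/(Dv)$, whatever the root.

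Let $G(z)=g_0+\sum_{w=1}^Df_w(z_w)$, where $g_0$ is a constant and the $f_w$ are real with $\av{f_w}=0$. Put $N^2=\sum_w\|f_w\|^2$. For the functions $f_1,\dots,f_s$ on one group of siblings, properties (a) and (b) of the bottom table give
\begin{align*}
\E\Var\Big(\sum_if_i(Z_i)\,\Big|\,Z_0\Big)&=\E\Big(\sum_if_i(Z_i)\Big)^2-\Big\|\sum_iM_if_i\Big\|^2\\
&\ge\Big(\frac12-s\lambda-s\lambda^2\Big)\sum_i\|f_i\|^2\ge\frac14\sum_i\|f_i\|^2 .
\end{align*}
The groups of siblings are independent given the symbols at depth $k-1$. Conditioning on those symbols gives $\Var_a(G)\ge N^2/(4D)$. Also $|G-\E_aG|\le2\sqrt{Dv}\,N$ pointwise. Therefore
\[
\E_a|G|\ge\frac12\E_a|G-\E_aG|\ge\frac N{16D\sqrt{Dv}}.
\]
Together with \eqref{eq:mix} and \eqref{eq:k}, this gives
\[
|\bar\E G-\E_aG|\le\sqrt{Dv}\,\lambda^kN\le16D^2v\lambda^k\,\E_a|G|\le(4D)^{-4}\,\E_a|G|.
\]
So $G\mapsto\bar\E G-\E_aG$ is a well-defined functional of norm at most $(4D)^{-4}$ on a subspace of $L^1(K_a)$. By Hahn--Banach it equals $G\mapsto\E_a[\varphi_aG]$ for some $\varphi_a$ with $|\varphi_a|\le(4D)^{-4}$. Thus $\int G\,dK_a'=\bar\E G$ for every additive $G$, as required.
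\end{proof}

\section{Balancing Many Tokens}\label{sec:many}

\subsection{Properties of the growth rate}

Let $N_k^+$ be the least size of a set $S$ of leaves, in the tree of depth $k$, with $y_S({\rm root})>0$.

\begin{lemma}\label{lem:growth}
We have $1+\alpha\le\Lambda\le1+\lceil\alpha\rceil\le s$, and $\Lambda<s$ if $\alpha<s-1$. Moreover, $(N_k^+)^{1/k}\to\Lambda$.
\end{lemma}

\begin{proof}
For $x\ge0$ we have $\min\{1,(x-\alpha)_+\}\le x/(1+\alpha)$, so $N_k\ge(1+\alpha)^k$. Also $N_1=1+\lceil\alpha\rceil$. Suppose that $\alpha<s-1$ and that $S$ omits exactly one leaf. Along the path from that leaf, $y_S$ increases by $s-1-\alpha$ per level until it reaches $1$. So $N_k<s^k$ for some $k$, and $\Lambda<s$.

For the last claim, note that $N_k^+\le N_k$, and fix $1<\Lambda_0<\Lambda$. Put $y_*=\alpha/(s-1)$. Since $1+\alpha/y_*=s$, we can choose $\kappa>0$ with $g:=1+\alpha/(y_*+\kappa)>\Lambda_0$. Then choose $j$ with $(g-1)g^{j-1}\ge\Lambda_0^j$. Let $k\ge j$ and $y_S({\rm root})>0$.

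\emph{Case 1: some vertex of depth at most $j$ has value $y\ge y_*+\kappa$.} Placing $s$ copies of its subtree under a new root changes $y$ to $\min\{1,y_*+s(y-y_*)\}$. After $j_0=j_0(\kappa)$ repetitions the value is $1$. Since $N_i\ge\Lambda^i$ for all $i$, we get $|S|\ge s^{-j_0}\Lambda^{k-j}$.

\emph{Case 2: there is no such vertex.} Call a vertex \emph{active} if it and all its ancestors have positive value, and let $n_i$ count the active vertices at depth $i$. The active children of an active vertex $u$ have total value at least $y_S(u)+\alpha$. Summing over levels, for $1\le i\le j$,
\[
(y_*+\kappa)\,n_i\ge\alpha(n_0+\dots+n_{i-1}).
\]
Hence $n_0+\dots+n_i\ge g^i$ and $n_j\ge(g-1)g^{j-1}$. It follows that $|S|\ge\Lambda_0^jN_{k-j}^+$.

By induction on $k$, the two cases give $N_k^+\ge c'\Lambda_0^k$ for some $c'>0$.
\end{proof}

\subsection{Gram operators of low degree functions}

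We use the matrix Chernoff bound for sampling without replacement \cite[Theorem 2.2]{Tro11}. Take a finite family of positive semidefinite $N\times N$ matrices with average $I$ and norms at most $R$. Let $S$ be the average of $q$ of them, sampled without replacement. Then
\[
\Prob\{\lambda_{\max}(S)\ge1+x\}\le N\Big[\frac{e^x}{(1+x)^{1+x}}\Big]^{q/R},\qquad
\Prob\{\lambda_{\min}(S)\le1-x\}\le N\Big[\frac{e^{-x}}{(1-x)^{1-x}}\Big]^{q/R},
\]
for $x\ge0$ and $0\le x<1$ respectively. In particular, if $N\le v^A$, then with probability at least $1-v^{-A}$,
\begin{equation}\label{eq:chernoff}
\|S-I\|\le C_A\Big(\sqrt{\frac{R\log v}q}+\frac{R\log v}q\Big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
By Lemma~\ref{lem:growth}, choose $k$ with $N_{k-1}^+\ge(\Lambda')^k$, and put $t=N_{k-1}^+-1$. Regard the block as a grammar of depth $k$, so that $K_a=\mu_a^k$. Constants $C$ may depend on $s$ and $k$.

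A function has \emph{degree} at most $n$ if it is a sum of functions of at most $n$ tokens. Put $\bar\mu^\ell=\frac1v\sum_a\mu_a^\ell$. Let $B_\ell(n)\in[1,v]$ be the least number such that
\[
\int F^2d\mu_a^\ell\le B_\ell(n)\int F^2d\bar\mu^\ell
\]
for all $a$ and all real $F$ of degree at most $n$. Let $y_\ell(n)$ be the maximum of $y_S({\rm root})$ over $|S|\le n$ in the tree of depth $\ell$. We {\bf claim} that, with the required probability,
\begin{equation}\label{eq:B}
B_\ell(n)\le v^{y_\ell(n)}(\log v)^C\qquad\text{for all }\ell\le k,\ n\le s^k .
\end{equation}
This holds for $\ell=0$, since $B_0(0)=1$ and $y_0(n)=1$ for $n\ge1$.

For the inductive step, condition on the lowest $\ell$ tables and put $\pi=(\bar\mu^\ell)^{\otimes s}$. Let $W\subseteq L^2(\pi)$ be the space of functions of degree at most $n$. Its dimension is at most $v^{s^k}$. For $z\in[v]^s$, define a positive semidefinite operator $Q_z$ on $W$ by
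\[
\langle F,Q_zG\rangle_\pi=\int FG\,d(\mu_{z_1}^\ell\otimes\dots\otimes\mu_{z_s}^\ell).
\]
The average of $Q_z$ over all $z$ is $I$.

Let $V_j\subseteq L^2(\bar\mu^\ell)$ consist of the functions of degree at most $j$ that are orthogonal to all functions of smaller degree. Then $W$ is the orthogonal sum of the spaces $V_{n_1}\otimes\dots\otimes V_{n_s}$ with $\sum_in_i\le n$. There are at most $(n+1)^s$ of them. On each one the quadratic form of $Q_z$ is a tensor product, so it has norm at most $\prod_iB_\ell(n_i)$. By Cauchy--Schwarz,
\[
\|Q_z\|\le R:=(n+1)^s\max_{n_1+\dots+n_s\le n}\prod_iB_\ell(n_i).
\]

Now draw table $\ell+1$. Let $S_a$ be the average of $Q_z$ over the $m$ rules of $a$, and $\bar S$ its average over all $vm$ rules. Then
\[
\langle F,S_aG\rangle_\pi=\int FG\,d\mu_a^{\ell+1},\qquad\langle F,\bar SG\rangle_\pi=\int FG\,d\bar\mu^{\ell+1}.
\]
Both averages are over samples without replacement. So we may assume \eqref{eq:chernoff} for each $S_a$ with $q=m$, and for $\bar S$ with $q=vm$. For large $A$, the total failure probability over all $a,n,\ell$ is at most $v^{-10s}\le(mv)^{-10}$.

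If $R\log v/(vm)$ is below a small constant, then $\bar S\succeq I/2$ and $B_{\ell+1}(n)\le2\max_a\|S_a\|$. Otherwise $B_{\ell+1}(n)\le v\le CR\log v/m$. In both cases,
\[
B_{\ell+1}(n)\le\min\big\{v,\ C(1+R\log v/m)\big\}.
\]
Since $m\ge v^\alpha$, this is the recursion of Definition~\ref{def:Lambda} up to logarithmic factors. This proves \eqref{eq:B}.

\medskip
{\bf Part (1).} Take $\ell=k-1$ and $n=t$. Then $y_{k-1}(n_i)=0$ for all $n_i\le t$, so $R\le(\log v)^C$. Hence $\|S_a-I\|\le v^{-\alpha/3}$ for large $v$. Put $\varphi_a=S_a^{-1}1-1$. For every $F$ of degree at most $t$,
\[
\int F(1+\varphi_a)\,dK_a=\langle F,1\rangle_\pi ,
\]
which does not depend on $a$. Taking $F=1$ shows that $\varphi_a$ has mean zero. Finally,
\[
\|\varphi_a\|_{L^2(K_a)}=\|S_a^{-1/2}(I-S_a)1\|_{L^2(\pi)}\le2v^{-\alpha/3}.
\]

\medskip
{\bf Part (2).} Use the same construction with $k=1$, $\ell=0$ and $n=t=\lceil\alpha\rceil-1$. Now $\pi$ is uniform on $[v]^s$ and $R\le Cv^t$. So $\|S_a-I\|\le v^{-\zeta}$, where $\zeta=(\alpha-t)/3>0$. It remains to bound $\varphi_a=\sum_{j\ge1}(I-S_a)^j1$ pointwise.

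Let $\kappa_a=dK_a/d\pi$. Testing $S_a$ on indicators shows that $|\E_\pi[\kappa_a\mid z_U]-1|\le v^{-\zeta}$ for all $U\subseteq[s]$ with $|U|\le t$. The function $S_aF$ is the orthogonal projection of $\kappa_aF$ onto $W$. By the Efron--Stein decomposition, this projection is a linear combination of the maps $\E_\pi[\,\cdot\mid z_U]$ with $|U|\le t$, and the coefficients depend only on $s$ and $t$. Hence $\|(I-S_a)1\|_\infty\le Cv^{-\zeta}$, and $\|(I-S_a)F\|_\infty\le C\|F\|_\infty$ on $W$. Using also $\|F\|_\infty\le v^{s/2}\|F\|_{L^2(\pi)}$, we get
\[
\|\varphi_a\|_\infty\le\sum_{j\le s/\zeta}C^jv^{-\zeta}+\sum_{j>s/\zeta}v^{s/2-\zeta j}=o(1).\qedhere
\]
\end{proof}

\section{The Matching Upper Bound}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(2)]
Under each child of the root, choose $N_{L-1}$ leaves that give this child the value $1$. Let $S$ be the resulting set of $q$ leaves. We first show that $X_S$ determines $Y$ with probability $1-o(1)$, jointly over the grammar and the sentence. If $\alpha=s-1$, then $S$ contains every leaf and this is clear. Assume $\alpha<s-1$.

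Give a leaf $i$ the list $\{X_i\}$ if $i\in S$, and the list $[v]$ otherwise. Give an internal vertex $u$ the list $\mathcal C_u$ of symbols that have a rule in the product of the lists of its children $u_1,\dots,u_s$. Each list contains the true symbol.

Condition on the symbol at $u$, on the entry of the table used at $u$, on the lower tables, and on all symbols below $u$. Every other entry of the table at $u$ is uniform among the remaining $v^s-1$ tuples. So the expected number of false symbols in $\mathcal C_u$ is at most
\[
\frac{vm}{v^s-1}\prod_i|\mathcal C_{u_i}|=O\big(v^{1+\alpha-s}\big)\prod_i|\mathcal C_{u_i}|.
\]
Also $|\mathcal C_u|\le v$. By Markov's inequality and induction up the finite tree, $|\mathcal C_u|/v^{1-y_S(u)}$ is bounded in probability. In particular, the lists of the children of the root have sizes bounded in probability. Since $v^{1+\alpha-s}\to0$, the root list is $\{Y\}$ with probability $1-o(1)$.

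Take one neuron for each string in $[v]^S$, as in Corollary~\ref{cor:samples}, and let it output $e_a$ for a symbol $a$ in its root list, if there is one. This network has $\|\theta\|^2\le B:=2qv^q$. By Markov's inequality it has $\Lsq=o(1)$ for all but an $o(1)$ fraction of grammars.

Now take $\tau=B^{-2}$. With probability $1-o(1)$, the objective is $o(1)$ at this network. Every minimizer then has training loss $o(1)$ and $\|\theta\|^2\le B^2$. Rescale its neurons so that $|(w_j,b_j)|=1$; then $\sum_j|c_j|\le B^2$. Expanding the square, $|F(x)-e_y|^2-1$ is a combination, with total coefficient $O(B^4)$, of functions
\[
(c\cdot e_y)(w\cdot x+b)_+\qquad\text{and}\qquad(w\cdot x+b)_+(w'\cdot x+b')_+,
\]
where $c$, $(w,b)$ and $(w',b')$ are unit vectors. These functions are bounded by $d+1$ and are $O(d)$-Lipschitz in their $O(dv)$ parameters. By Hoeffding's inequality on a $1/P$-net, with probability $1-o(1)$ all their empirical means are within $O_d(\sqrt{v\log P/P})$ of their true means. For $P=v^{10q}$, the test and training losses therefore differ by $o(1)$.
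\end{proof}

\section{The Maximal Case}\label{sec:max}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Every table is now a bijection, so $X$ is uniform on $[v]^d$ and every symbol in the tree is uniform. Let $\E_i$ average over the $i$th token, and let $\Pi=\prod_i(I-\E_i)$. We write $\lesssim$ for inequalities that hold up to a factor $(\log v)^{C(s,L)}$.

\medskip
{\bf Step 1: The label lies mostly in the range of $\Pi$.} Let $Y'$ be the label after the $i$th token is resampled. Then $\E|\E_ie_Y|^2=\Prob\{Y'=Y\}$. The new token equals the old one with probability $1/v$. At each level, two given distinct tuples have the same parent with probability $(m-1)/(v^s-1)\le1/v$ over the table. So, averaged over the grammar, $\Prob\{Y'=Y\}\le(L+1)/v$. By Markov's inequality, with probability $1-o(1)$,
\[
\E|e_Y-\Pi e_Y|^2\le\sum_i\E|\E_ie_Y|^2\le v^{-1/2}.
\]
Completing the square, every $F$ then satisfies
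\begin{equation}\label{eq:top}
\Lsq(F)\ge1-v^{-1/2}-2\,\E[e_Y\cdot\Pi F(X)].
\end{equation}

\medskip
{\bf Step 2: Correlation with one neuron.} By Lemma~\ref{lem:reg} we may assume \eqref{eq:tensor} for all $L$ tables. For a product function $\chi$, put $\tilde\chi_i=\chi_i-\av{\chi_i}$, so that $\Pi\chi=\prod_i\tilde\chi_i$. Let $f_u(a)$ be the mean of the product of the $\tilde\chi_i$ below $u$, given that $u$ has symbol $a$. The tokens are independent, so $\av{f_u}=0$. Hence \eqref{eq:tensor} gives $\|f_u\|\lesssim m^{-1/2}\prod_i\|f_{u_i}\|$. There are $(d-1)/(s-1)$ internal vertices, so for $c\in\R^v$,
\[
\big|\E[c_Y\,\Pi\chi(X)]\big|\lesssim\frac{|c|}{\sqrt v}\,v^{-(d-1)/2}\prod_i\|\tilde\chi_i\|.
\]
For $\chi(x)=e^{i\xi(w\cdot x+b)}$ we have $\|\tilde\chi_i\|\le\min\{1,|\xi||w|/\sqrt v\}$. Now use the identity
\[
u_+=\frac u2+\frac1{2\pi}\int_\R\frac{1-\cos\xi u}{\xi^2}\,d\xi .
\]
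Since $d\ge2$, the projection $\Pi$ kills affine functions, and
\[
\int_\R\min\{1,|\xi||w|/\sqrt v\}^d\,\xi^{-2}\,d\xi\le4|w|/\sqrt v .
\]
Summing over the neurons of a ReLU network, we obtain
\begin{equation}\label{eq:corr}
\big|\E[e_Y\cdot\Pi F(X)]\big|\lesssim v^{-(d+1)/2}\,\|\theta\|^2 .
\end{equation}

\medskip
{\bf Step 3: An interpolant of small norm.} Let $(x^j,y^j)$ be the distinct training pairs. Choose independent uniform functions $\epsilon_1,\dots,\epsilon_d:[v]\to\{\pm1\}$, and put
\[
\chi_\epsilon(x)=\prod_i\epsilon_i(x_i),\qquad c_\epsilon=\sum_j\chi_\epsilon(x^j)\,e_{y^j}.
\]
We have $\E_\epsilon[\chi_\epsilon(x)\chi_\epsilon(x')]=\mathbf 1\{x=x'\}$. So $\E_\epsilon[c_\epsilon\chi_\epsilon(x)]$ interpolates the training set, and $\E_\epsilon|c_\epsilon|\le\sqrt P$.

The function $\chi_\epsilon$ depends only on $\sum_i\epsilon_i(x_i)$. By piecewise linear interpolation, it is a sum of $O(d)$ ReLU neurons with bounded coefficients and $|(w,b)|=O_d(\sqrt v)$. Thus there is an interpolant with $\sum_j|c_j||(w_j,b_j)|=O_d(\sqrt{vP})$. By Carath\'eodory's theorem, applied to its outputs on the training set, $vP+1$ neurons suffice. After rescaling, it has $\|\theta\|^2=O_d(\sqrt{vP})$.

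Every weight decay solution of width greater than $vP$ obeys the same bound on $\|\theta\|^2$. By \eqref{eq:top} and \eqref{eq:corr}, it satisfies
\[
\Lsq(F)\ge1-v^{-1/2}-(\log v)^{C'}\sqrt{P/v^d}
\]
for some $C'=C'(s,L)$. The theorem follows with $C=2C'+1$.
\end{proof}

\appendix

\section{Properties of Random Rule Tables}\label{sec:app}

We prove Lemma~\ref{lem:reg} by a discrepancy argument of the kind used for sparse random graphs \cite{FKS89}. Here $C$ denotes absolute constants, and $\kappa=C_1s\log(sv)$ for a large absolute constant $C_1$. Put
\[
\Delta=vm\Big(\E\prod_lf_l(Z_l)-\prod_l\av{f_l}\Big),\qquad V=vm\prod_l\av{|f_l|}.
\]
Suppose that $f_0=\mathbf 1_A$ and that all $|f_l|\le1$. The right-hand sides of the rules of the symbols in $A$ form a sample of size $m|A|$ without replacement from $[v]^s$. The mean of a convex function of such a sample sum is at most its mean under sampling with replacement \cite[Theorem 4]{Hoe63}. So Bernstein's inequality applies to the real and imaginary parts, and
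\begin{equation}\label{eq:bern}
\Prob\big\{|\Delta|>C(\sqrt{Vx}+x)\big\}\le4e^{-x}.
\end{equation}
Since $mv\le v^s$, the union bounds below have total failure probability at most $(mv)^{-10}$.

We also use the following decomposition. Every $f:[v]\to\mathbb C$ can be written as
\begin{equation}\label{eq:layer}
f=\sum_ra_r\mathbf 1_{A_r}\qquad\text{with}\qquad\sum_r|a_r|\,\|\mathbf 1_{A_r}\|\le C\sqrt{\log v}\,\|f\|.
\end{equation}
Indeed, split $f$ into four nonnegative parts and use their level sets. For sorted values $f_1\ge f_2\ge\dots\ge0$, Cauchy--Schwarz gives $\sum_jf_j(\sqrt j-\sqrt{j-1})\le(\sum_jf_j^2)^{1/2}\sqrt{1+\log v}$.

\medskip
{\bf Property (a).} Let one $f_i$ with $i\ge1$ be the indicator of a point, and let the others equal $1$. Then $V=m$. Apply \eqref{eq:bern} with $x=\kappa$, which is a small fraction of $m$ by \eqref{eq:range}.

\medskip
{\bf Property (b).} First let $f_i=\mathbf 1_A$ and $f_j=\mathbf 1_B$ with $A,B$ nonempty. Put $g=\sqrt{|A||B|}$ and $n=\max\{|A|,|B|\}$, so that $V\le mg^2/v$. Let $N(A,B)$ be the number of rules with $Z_i\in A$ and $Z_j\in B$. We take two union bounds.

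In the first, the other functions take values in the $4s$-th roots of unity. There are at most $(s+1)^24^v(4s)^{sv}$ choices in total, so \eqref{eq:bern} with $x=\kappa v$ gives
\begin{equation}\label{eq:large}
|\Delta|\le C(\sqrt{\kappa m}\,g+\kappa v).
\end{equation}
The unit disc lies in $\sec(\pi/4s)$ times the convex hull of these roots, and $\sec(\pi/4s)^s\le2$. By multilinearity, \eqref{eq:large} extends to all functions bounded by $1$.

In the second, the other functions equal $1$ and $x=\kappa n$. For each $n$ there are at most $(s+1)^2(v+1)^{2n}$ choices, and we get
\begin{equation}\label{eq:smallsets}
N(A,B)\le C(mg^2/v+\kappa n).
\end{equation}

We claim that always $|\Delta|\le C\kappa\sqrt m\,g$. If $g\ge v/\sqrt m$, this follows from \eqref{eq:large}. Otherwise $mg^2/v\le\sqrt m\,g$, so $|\Delta|\le N(A,B)+\sqrt m\,g$. If $n\le\sqrt m\,g$, we use \eqref{eq:smallsets}. If $n>\sqrt m\,g$, property (a) gives $N(A,B)\le2mg^2/n\le2\sqrt m\,g$. This proves the claim.

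Since $\|\mathbf 1_A\|\|\mathbf 1_B\|=g/v$, the decomposition \eqref{eq:layer} now gives property (b) with the constant $C\kappa\log v/\sqrt m$. This is at most $\lambda$ by \eqref{eq:range}.

\medskip
{\bf Inequality \eqref{eq:tensor}.} Let $m=v^{s-1}$ and $f_l=\mathbf 1_{A_l}$ with all $A_l$ nonempty. Put $N=\prod_l|A_l|$ and $n=\max_l|A_l|$. Then $V=N/v$, and \eqref{eq:bern} with $x=\kappa n$ and a union bound give
\[
|\Delta|\le C(\sqrt{\kappa N}+\kappa n).
\]
If $n\le\sqrt N$, this is at most $C\kappa\sqrt N$. For the other case, note that an axis-parallel line in $[v]^{s+1}$ has $V=1$. By \eqref{eq:bern} with $x=\kappa$, every such line contains at most $C\kappa$ rules. The box $\prod_lA_l$ is covered by $N/n$ lines, and $V\le N/n$. So if $n>\sqrt N$, then again $|\Delta|\le C\kappa N/n\le C\kappa\sqrt N$.

Finally, $\sqrt N/(vm)=m^{-1/2}\prod_l\|\mathbf 1_{A_l}\|$. Applying \eqref{eq:layer} in each coordinate proves \eqref{eq:tensor}. \qed

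\end{document}
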